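\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{defi}[theo]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The stochastic coalescent with infinite mass\\ for gelling kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider particles of masses $x_1\geq x_2\geq\cdots$, in which two particles of masses $u\geq v$ merge at a rate $K(u,v)$ of order $u^\nu v^\mu$. The kernel $K$ is homogeneous of degree $\gamma=\mu+\nu>1$, and the total mass may be infinite. For $K(u,v)=uv$, Aldous showed that this defines a Markov process with the Feller property on $\ell^2$, the multiplicative coalescent. We solve the corresponding problem for general kernels. We determine exactly the configurations from which no infinite particle forms in finite time, and on this set we construct the coalescent as a strong Markov process with the Feller property. The condition is $ix_i^\gamma\to0$ when $\nu<1$, it is $\sum_ix_i^\gamma<\infty$ when $\nu=1$, and it is an explicit integral test when $\nu>1$. We also prove that for $\nu>1$ every eternal version of the process is constant, so that these kernels have no analogue of the standard multiplicative coalescent.
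\end{abstract}

\tableofcontents

\section{Introduction}

Take finitely many particles, and let each pair, of masses $u$ and $v$, merge at rate $K(u,v)$ into one particle of mass $u+v$. This Markov chain is the stochastic coalescent, or Marcus--Lushnikov process, with kernel $K$. For $K(u,v)=uv$ and $n$ particles of unit mass, it describes the component sizes of the Erd\H{o}s--R\'enyi graph process. Aldous \cite{Aldous97} proved that at the birth of the giant component these sizes, divided by $n^{2/3}$, converge to a coalescent with infinitely many particles, indexed by all real times. Its total mass is infinite, and its existence rests on a theorem of the same paper: the multiplicative coalescent extends from finite configurations to $\ell^2$, with the Feller property.

The sudden appearance of very large particles, called gelation, is a general feature of positive kernels which are homogeneous of degree $\gamma>1$. Any scaling limit in which the visible particles carry a vanishing fraction of the mass has infinite total mass. One is thus led to the following questions. From which infinite configurations can the coalescent with a gelling kernel be started? Does it depend continuously on its starting point? Does it have versions indexed by the whole real line? In this article we answer the first two questions for kernels of order $u^\nu v^\mu$ on $\{u\geq v\}$, for all $\mu,\nu>0$ with $\mu+\nu=\gamma>1$. We answer the third one when $\nu>1$.

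The form of the answer can be guessed. By absorbing smaller particles, a particle of mass $u$ grows at a relative rate of order
\begin{equation}\label{eq:heur}
u^{\nu-1}\sum_{j:\,x_j\leq u}x_j^{1+\mu}\;.
\end{equation}
When $\nu=1$, the contributions of all scales add up, and one finds the space $\ell^\gamma$. When $\nu<1$, the effect of a scale on much larger ones is damped. Only the fastest scale matters, and since the particles of mass comparable to $x_i$ evolve at a rate of order at most $ix_i^\gamma$, one expects a weak $\ell^\gamma$ condition. When $\nu>1$, the largest particle grows faster than the others and runs away. Whether it reaches infinity in finite time depends on how quickly it exhausts the smaller particles, and this leads to an integral test. The precise statements are in section~\ref{sec:main}, after the notation of section~\ref{sec:notation}.

\medskip
\noindent{\bf Background.} The study of the stochastic coalescent with a general kernel and infinitely many particles was put forward by Aldous \cite{AldousICM,Aldous99}. Evans and Pitman \cite{EP} constructed it for Lipschitz kernels and finite total mass. Fournier \cite{Fournier06} and Fournier and L\"ocherbach \cite{FLo} treated H\"older and homogeneous-like kernels on the spaces $\ell^\lambda$ with $\lambda\leq1$, and Cepeda \cite{Cepeda} added fragmentation. In all these works the total mass is finite. To our knowledge, infinite mass has been reached only for the multiplicative kernel and its enriched versions, see \cite{Aldous97,BBW,Rath}. There the process is read from a random graph with independent edges, a representation which other kernels lack. The eternal multiplicative coalescents were classified by Aldous and Limic \cite{AL}.

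Our proofs borrow several ideas. The coupling of two coalescents rank by rank, and the distance $\sum_i|x_i^\lambda-y_i^\lambda|$, come from \cite{Fournier06,FLo}. A related distance was used for Smoluchowski's equation by Fournier and Lauren\c{c}ot \cite{FLa}. Here we take $\lambda>1$, in general different from the degree of the kernel, and for $\nu<1$ we bound the growth of this distance by a weak norm instead of a moment. The transport of mass through a geometric sequence of scales, used in section~\ref{subsec:cascade}, is the mechanism behind the gelation theorems of Jeon \cite{Jeon98} and Rezakhanlou \cite{Reza}. For the deterministic theory, see \cite{EMP,Fournier25}. Finally, kernels with $\nu>1$ are known to gel instantaneously in the hydrodynamic limit \cite{vD,CdC,Jeon99,Reza}, because a particle which is exceptionally large by chance runs away. Lemma~\ref{lemm:leader} is a version of this phenomenon which is uniform in the initial configuration.

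\section{Notation and background}
\label{sec:notation}

\subsection{Kernels}

The following assumption is in force in the whole article.

\begin{hyp}\label{hyp}
The kernel $K:(0,\infty)^2\to(0,\infty)$ is symmetric and homogeneous of degree $\gamma>1$. The function $f(s):=K(1,s)$ is locally Lipschitz on $(0,1]$, and there are $\mu,\nu>0$ with $\mu+\nu=\gamma$ and $C<\infty$ such that
\[f(s)+s|f'(s)|\leq Cs^\mu\quad\text{for almost every }s\in(0,1]\;.\]
If $\nu\geq1$, we also suppose that $f(s)\geq cs^\mu$ on $(0,1]$ for some $c>0$.
\end{hyp}

Thus $K(u,v)\leq Cu^\nu v^\mu$ for $u\geq v$, with a matching lower bound if $\nu\geq1$. We set $K(u,0)=0$. Examples are $(uv)^\alpha$ for $\alpha>1/2$, the kernels $u^\nu v^\mu+u^\mu v^\nu$ for $0<\mu\leq\nu$ and $\mu+\nu>1$, and $(u\wedge v)^\gamma$ for $\gamma>1$, for which one may take $\nu=1/2$.

We fix an auxiliary exponent $\lambda>1$ as follows:
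\[\lambda\in(\gamma,1+\mu)\ \text{ if }\nu<1\;,\qquad\lambda=1+\mu\ \text{ if }\nu\geq1\;.\]
The letters $c$ and $C$ denote positive finite constants which depend only on $K,\mu,\nu,\lambda$, and may change from line to line.

\subsection{The finite coalescent}

A \emph{configuration} is a nonincreasing sequence $x=(x_i)_{i\geq1}$ of nonnegative numbers. It is \emph{finite} if it has finitely many nonzero terms. Its truncations are $x^{(n)}:=(x_1,\ldots,x_n,0,\ldots)$. For $i<j$, let $x^{ij}$ be obtained by replacing $x_i$ and $x_j$ by $x_i+x_j$ and $0$, and reordering.

Let $\Pi_{ij}$, $1\leq i<j$, be independent Poisson processes of unit intensity on $[0,\infty)^2$. The first coordinate is time, and $(\calF_t)$ is the usual augmentation of their filtration. For a finite configuration $x$, the process $X^x$ starts from $x$ and jumps from $y$ to $y^{ij}$ at each atom $(t,z)$ of $\Pi_{ij}$ such that $X^x(t-)=y$ and $z<K(y_i,y_j)$. It is a Markov chain which visits finitely many states, with generator
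\[LF(x)=\sum_{i<j}K(x_i,x_j)\big(F(x^{ij})-F(x)\big)\;.\]
We write $L^+F$ for the same sum with the increments replaced by their positive parts. All these chains live on one probability space, and we drop the superscript $x$ when there is no ambiguity. By homogeneity, $(aX^x(a^\gamma t))_{t\geq0}$ has the law of $X^{ax}$.

\subsection{State spaces}

Define a norm on sequences, and a set $\calX$ of configurations, by
\[\begin{array}{lll}
\|x\|:=\sup_i i^{1/\gamma}|x_i|\;,&\calX:=\{x:\ ix_i^\gamma\to0\}&\text{if }\nu<1\;,\\[1mm]
\|x\|:=\|x\|_{1+\mu}\;,&\calX:=\{x:\ \sum_ix_i^{1+\mu}<\infty\}&\text{if }\nu\geq1\;.
\end{array}\]
With the distance $\|x-y\|$, the space $\calX$ is complete and separable, it embeds continuously in $\ell^\lambda$, and $x^{(n)}\to x$ for every $x\in\calX$. When $\nu\geq1$, we define for any configuration
\[g_x(u):=\sum_ix_i\,(1\wedge ux_i^\mu)\;,\qquad J(x):=\int_0^\infty\frac{du}{(x_1\vee g_x(u))^\nu}\in[0,\infty]\;.\]
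If $x\notin\calX$, then $g_x\equiv\infty$ on $(0,\infty)$ and $J(x)=0$.

\begin{defi}
We let $\calS:=\calX$ if $\nu<1$, and $\calS:=\{x:\ J(x)=\infty\}\subset\calX$ if $\nu\geq1$. We equip $\calS$ with the distance of $\calX$.
\end{defi}

The set $\calS$ contains all configurations of finite mass. Since $g_x(u)\leq u\sum_ix_i^{1+\mu}$, for $\nu=1$ it is the set of configurations in $\ell^\gamma$.

\section{Main results}
\label{sec:main}

\subsection{General results: Feller property, explosion and eternal versions}

\begin{theo}[Feller property]\label{theo:Feller}
For every $x\in\calS$, the processes $X^{x^{(n)}}$ converge in probability in $\calX$, uniformly on compact time intervals, to a process $X^x$. Moreover:
\begin{enumerate}[(i)]
\item $X^x$ is a strong Markov process with c\`adl\`ag paths in $\calS$;
\item if $y^n\to x$ in $\calS$, then $\sup_{t\leq T}\|X^{y^n}(t)-X^x(t)\|\to0$ in probability for every $T$.
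\end{enumerate}
\end{theo}

In particular the law of $X^x(t)$ is weakly continuous in $x\in\calS$, which is what we call the Feller property. Finite configurations being dense, no other extension of the finite coalescent to $\calS$ has this property. The next result shows that $\calS$ cannot be enlarged.

\begin{theo}[Explosion]\label{theo:explosion}
Let $x\notin\calS$ be a configuration, and let $y^n$ be finite configurations converging to $x$ coordinatewise.
\begin{enumerate}[(i)]
\item Suppose $\nu<1$, and let $\ell:=\limsup_i ix_i^\gamma\in(0,\infty]$. For $t>C/\ell$, $X_1^{y^n}(t)\to\infty$ in probability. For $t<c/\ell$, the sequence $(X_1^{x^{(n)}}(t))_n$ is tight.
\item Suppose $\nu\geq1$, so that $J(x)<\infty$. For all $t,z>0$,
\[\liminf_{n\to\infty}\PP\big(X^{y^n}_1(t)\geq z\big)\geq1-\frac{CJ(x)}{t}\;.\]
\end{enumerate}
\end{theo}

\begin{coro}
For any configuration $x$, the sequence $(X_1^{x^{(n)}}(t))_n$ is tight for every $t\geq0$ if and only if $x\in\calS$.
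\end{coro}

An \emph{eternal coalescent} is a c\`adl\`ag process $(X(t))_{t\in\RR}$ with values in $\calS$ such that for every $s$, conditionally on $X(s)=x$, the process $(X(s+t))_{t\geq0}$ has the law of $X^x$.

\begin{theo}[Eternal versions]\label{theo:eternal}
Suppose $\nu>1$, and let $R(x):=\sum_{j\geq2}x_j^{1+\mu}$.
\begin{enumerate}[(i)]
\item For all $x\in\calS$ and $A\geq1$, $\ \PP\big(\sup_{t\geq0}R(X^x(t))>AR(x)\big)\leq CA^{-c}$.
\item Every eternal coalescent is almost surely constant, and has at most one particle.
\end{enumerate}
\end{theo}

\subsection{Results for power laws}

Let $x_i=i^{-\beta}$ with $0<\beta<1$, a configuration of infinite mass. If $\nu\leq1$, then $x\in\calS$ if and only if $\beta>1/\gamma$. If $\nu>1$ and $\beta(1+\mu)>1$, then $g_x(u)$ is of order $u^{(1-\beta)/(\beta\mu)}$ for large $u$. Hence, for $\nu>1$, $x\in\calS$ if and only if $\beta\geq\nu/\gamma$.

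The three regimes differ at the threshold. For $\nu<1$, explosion is delayed by a positive time. For $\nu=1$, it is immediate. For $\nu>1$, it never occurs. Notice also that for $\nu<1$ the space $\calS$ is strictly larger than the set of configurations in $\ell^\gamma$, as it contains $x_i=(i\log(i+1))^{-1/\gamma}$.

\subsection{Plan of the article}

Section~\ref{sec:tools} gathers estimates on the finite chain. Theorem~\ref{theo:Feller} is proved in section~\ref{sec:Feller}, where the central fact is that small particles can be controlled at all scales at once, whatever the large ones do. Theorem~\ref{theo:explosion} is proved in section~\ref{sec:explosion} and Theorem~\ref{theo:eternal} in section~\ref{sec:eternal}. Section~\ref{sec:perspectives} lists questions that we leave open.

\section{Preliminary results and tools}
\label{sec:tools}

\subsection{Truncated moments}

For $r>0$, let $\varphi_r(u):=u(1\wedge u/r)^{\lambda-1}$ and
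\begin{gather*}
M(x):=\sum_ix_i^\lambda\;,\qquad M_r(x):=\sum_ix_i^\lambda\II_{x_i\leq r}\;,\qquad a_r(x):=\sup_{0<s\leq r}s^{\gamma-\lambda}M_s(x)\;,\\
B_r(x):=\sum_ix_i\II_{x_i\geq r}\;,\qquad G_r(x):=\sum_i\varphi_r(x_i)\;.
\end{gather*}
The quantity $a_r$ bounds the rate \eqref{eq:heur} below scale $r$. Indeed, since $\lambda\leq1+\mu$,
\begin{equation}\label{eq:activity}
s^{\nu-1}\sum_jx_j^{1+\mu}\II_{x_j\leq s}\leq s^{\gamma-\lambda}M_s(x)\leq a_r(x)\qquad(0<s\leq r)\;.
\end{equation}
A merger never decreases $x_1$, $M$, $B_r$ or $G_r$. For the last three, this is because they have the form $\sum_ix_i\psi(x_i)$ with $\psi$ nondecreasing. Separating the particles at $r$ gives
\begin{equation}\label{eq:MG}
x_1\leq r\vee G_r\;,\qquad r^{\lambda-1}G_r\leq M\leq r^{\lambda-1}G_r+G_r^\lambda\;.
\end{equation}
The function $G_r$ is continuous on $\calX$, since $|\varphi_r(u)-\varphi_r(v)|\leq r^{1-\lambda}|u^\lambda-v^\lambda|$. When $\nu\geq1$, we have $G_r(x)=g_x(r^{-\mu})$.

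\begin{lemm}\label{lemm:tails}
\begin{enumerate}[(i)]
\item If $\nu<1$ and $ix_i^\gamma\leq\eta$ for all $i>I$, then $a_r(x)\leq Ir^\gamma+C\eta$.
\item For any $\nu$, $a_r\to0$ as $r\to0$, uniformly on compact subsets of $\calX$.
\item If $\nu<1$, then $ix_i^\gamma\leq Ca_r(x)$ for all $i\geq2r^{-\lambda}M(x)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $p>\gamma$, comparison with an integral gives
\begin{equation}\label{eq:sum}
\sum_{i\geq1}\big(s\wedge(\eta/i)^{1/\gamma}\big)^p\leq\frac{p}{p-\gamma}\,\eta\,s^{p-\gamma}\;.
\end{equation}
Taking $p=\lambda$ yields $M_s\leq Is^\lambda+C\eta s^{\lambda-\gamma}$. This proves (i), and hence (ii) for $\nu<1$. If $\nu\geq1$ and $r\leq1$, then $a_r=r^{\nu-1}M_r\leq Ir^\gamma+\sum_{i>I}x_i^\lambda$ for any $I$, which proves (ii).

For (iii), we may suppose $x_i>0$. At most $r^{-\lambda}M\leq i/2$ particles exceed $r$. For $s\leq r$, at most $2^\lambda a_rs^{-\gamma}$ particles lie in $(s/2,s]$. Summing over the values $s=2^{-k}r\geq x_i$ gives $i/2\leq Ca_rx_i^{-\gamma}$.
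\end{proof}

\begin{lemm}\label{lemm:generator}
Let $x$ be finite. A merger increases $M_r$ by at most $r^\lambda$ and $G_r$ by at most $Cr$. Moreover
\[L^+M_r\leq Ca_rM_r\;,\qquad LG_r\leq\begin{cases}Ca_rG_r&\text{if }\nu\leq1\;,\\ CM_r\,(r\vee G_r)^\nu&\text{if }\nu>1\;.\end{cases}\]
\end{lemm}

\begin{proof}
Consider the merger of masses $u\geq v>0$. It increases $M_r$ only if $u+v\leq r$, and then by
\begin{equation}\label{eq:h}
h(u,v):=(u+v)^\lambda-u^\lambda-v^\lambda\leq Cu^{\lambda-1}v\;.
\end{equation}
Thus $L^+M_r\leq C\sum_{i:x_i\leq r}x_i^{\lambda+\nu-1}\sum_{j>i}x_j^{1+\mu}$, and \eqref{eq:activity} with $s=x_i$ gives the first bound.

The merger leaves $G_r$ unchanged if $v>r$. Otherwise it increases $G_r$ by at most $\varphi_r(u+v)-\varphi_r(u)\leq Cv\varphi_r(u)/u\leq Cr$. Hence
\[LG_r\leq C\sum_{i:\,x_i>0}\varphi_r(x_i)\,x_i^{\nu-1}\sum_jx_j^{1+\mu}\II_{x_j\leq x_i\wedge r}\;.\]
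If $\nu\leq1$, use $x_i^{\nu-1}\leq(x_i\wedge r)^{\nu-1}$ and \eqref{eq:activity}. If $\nu>1$, the inner sum is at most $M_r$, and $x_i\leq r\vee G_r$.
\end{proof}

We shall combine these bounds with a standard exponential inequality.

\begin{lemm}\label{lemm:exp}
Let $V$ be an adapted nondecreasing pure jump process with $V_0=0$, finitely many jumps, all at most $b$, and a continuous compensator $\widehat V$. Then for $y>0$,
\[\PP\big(\exists t:\ V_t\geq2\widehat V_t+y\big)\leq e^{-y/b}\;.\]
\end{lemm}

\begin{proof}
Since $e^v-1\leq2v$ on $[0,1]$, the process $\exp((V-2\widehat V)/b)$ is a nonnegative supermartingale. Apply the maximal inequality.
\end{proof}

\subsection{Comparing two coalescents}

Let $\delta(x,y):=\sum_i|x_i^\lambda-y_i^\lambda|$. By H\"older's inequality,
\begin{equation}\label{eq:delta}
\|x-y\|_\lambda^\lambda\leq\delta(x,y)\leq\lambda\|x-y\|_\lambda\big(\|x\|_\lambda+\|y\|_\lambda\big)^{\lambda-1}\;.
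\end{equation}

\begin{lemm}\label{lemm:coupling}
Let $x,y$ be finite, and let $\sigma$ be a stopping time such that $\|X^x(t)\|+\|X^y(t)\|\leq A$ for $t<\sigma$. Then for all $T,\eta>0$,
\[\PP\Big(\sup_{t\leq\sigma\wedge T}\delta(X^x(t),X^y(t))\geq\eta\Big)\leq\frac{e^{CA^\gamma T}\,\delta(x,y)}{\eta}\;.\]
\end{lemm}

\begin{proof}
Let $\overline L$ be the generator of the pair $(X^x,X^y)$. By the maximal inequality for supermartingales, it is enough to prove that for all finite $x,y$,
\begin{equation}\label{eq:Ldelta}
\overline L\delta(x,y)\leq C\|z\|^\gamma\,\delta(x,y)\;,\qquad\text{where }z_i:=x_i\vee y_i\;.
\end{equation}
We only consider indices with $z_i>0$. Let $e_i:=|x_i-y_i|/z_i$, so that $\sum_iz_i^\lambda e_i\leq\delta(x,y)$.

Suppose that $F$ vanishes for $v=0$, is locally Lipschitz on $\{u\geq v>0\}$, and satisfies $|F|+|u\partial_uF|+|v\partial_vF|\leq Cu^av^b$ almost everywhere there, with $a,b>0$. Then for $i<j$,
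\begin{equation}\label{eq:Lip}
|F(x_i,x_j)-F(y_i,y_j)|\leq Cz_i^az_j^b\,(e_i+e_j)\;.
\end{equation}
Indeed, if $e_i+e_j\geq1/2$, this follows from the bound on $F$. Otherwise both points belong to the convex set $([z_i/2,z_i]\times[z_j/2,z_j])\cap\{u\geq v\}$, and we use the bound on the derivatives. Inequality \eqref{eq:Lip} applies to $K$ with $(a,b)=(\nu,\mu)$, and to the function $h$ of \eqref{eq:h} with $(a,b)=(\lambda-1,1)$.

Putting two sequences in decreasing order does not increase their $\ell^1$ distance, so we may bound $\delta$ after a jump without reordering. If the pair $(i,j)$ merges in both systems, $\delta$ increases by at most $|h(x_i,x_j)-h(y_i,y_j)|$, and this happens at rate at most $Cz_i^\nu z_j^\mu$. If it merges in only one system, $\delta$ increases by at most $Cz_i^{\lambda-1}z_j$, and this happens at rate $|K(x_i,x_j)-K(y_i,y_j)|$. Therefore
\[\overline L\delta\leq C\sum_{i<j}z_i^{\lambda+\nu-1}z_j^{1+\mu}(e_i+e_j)\;,\]
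and \eqref{eq:Ldelta} follows from the two inequalities
\[z_i^{\nu-1}\sum_{j>i}z_j^{1+\mu}\leq C\|z\|^\gamma\;,\qquad z_j^{1+\mu-\lambda}\sum_{i<j}z_i^{\lambda+\nu-1}\leq C\|z\|^\gamma\;.\]
If $\nu\geq1$, both hold because $\lambda=1+\mu$ and $z_1\leq\|z\|$. If $\nu<1$, let $Q:=\|z\|^\gamma$, so that $z_i\leq(Q/i)^{1/\gamma}$. The first inequality is \eqref{eq:sum} with $p=1+\mu$ and $s=z_i$. For the second one, $p:=\lambda+\nu-1$ belongs to $(0,\gamma)$ and $j\leq Qz_j^{-\gamma}$, so that
\[\sum_{i<j}z_i^p\leq CQ^{p/\gamma}j^{1-p/\gamma}\leq CQz_j^{p-\gamma}=CQz_j^{\lambda-1-\mu}\;.\qedhere\]
\end{proof}

\section{Proof of the Feller property}
\label{sec:Feller}

\subsection{Small particles}

For $r\in(0,1]$ and a configuration $x$, let
\[r_k:=2^{-k}r\;,\qquad m_k(x):=M_{r_k}(x)+r_k^{\lambda-1/2}\;,\qquad\pi(r):=\sum_{k\geq0}\exp\big(-r_k^{-1/2}\big)\;.\]
Notice that $\pi(r)\to0$ as $r\to0$. For finite $x$, let $\tau_r$ be the first time $t$ such that $M_{r_k}(X^x(t))>2m_k(x)$ for some $k\geq0$.

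\begin{lemm}\label{lemm:small}
There is a constant $c_0>0$ with the following property. Let $x$ be finite, $r\in(0,1]$ and $A:=a_r(x)+\sqrt r$. Then $a_r(X(t))\leq CA$ for $t<\tau_r$, and
\[\PP(\tau_r\leq T)\leq\pi(r)\qquad\text{whenever }AT\leq c_0\;.\]
\end{lemm}

\begin{proof}
Since $\gamma>1$, we have $r_k^{\gamma-\lambda}m_k\leq A$. For $t<\tau_r$ and $s\in(r_{k+1},r_k]$ we get $s^{\gamma-\lambda}M_s(X(t))\leq Cr_k^{\gamma-\lambda}m_k\leq CA$, which is the first claim.

Let $V^k$ be the sum of the positive jumps of $M_{r_k}(X)$, stopped at $\tau_r\wedge T$. By Lemma~\ref{lemm:generator}, its jumps are at most $r_k^\lambda$ and its compensator is at most $CATm_k$. Choose $c_0$ so that this is at most $m_k/2$. By Lemma~\ref{lemm:exp}, outside an event of probability at most $\exp(-r_k^{-1/2})$,
\[M_{r_k}(X(\tau_r\wedge T))\leq M_{r_k}(x)+m_k+r_k^{\lambda-1/2}=2m_k\;.\]
If this holds for every $k$, then $\tau_r>T$, because the chain has finitely many jumps.
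\end{proof}

\subsection{Large particles}

\begin{lemm}\label{lemm:large}
Suppose $\nu\leq1$. In the setting of Lemma~\ref{lemm:small}, if $AT\leq c_0$, then for all $y>0$,
\[\PP\big(\tau_r>T,\ G_r(X(T))>y\big)\leq CG_r(x)/y\;.\]
\end{lemm}

\begin{proof}
Before $\tau_r$ we have $LG_r\leq CAG_r$. Hence $\EE\,G_r(X(\tau_r\wedge T))\leq e^{Cc_0}G_r(x)$.
\end{proof}

When $\nu>1$ the bound on $LG_r$ is superlinear, and a fixed $r$ gives control only for a limited time. We shall let $r$ decrease with time. The condition $J(x)=\infty$ is what allows this to go on forever.

\begin{prop}\label{prop:tight}
For any $\nu$, any $x\in\calS$ and any $T$, the sequence $(M(X^{x^{(n)}}(T)))_n$ is tight.
\end{prop}

\begin{proof}
We may suppose $x\neq0$. By Lemma~\ref{lemm:tails}, $(a_r(x)+\sqrt r)T\leq c_0$ for all small $r$. Fix such an $r$. Truncation does not increase $a_r$, $m_k$ or $G_r$. For $\nu\leq1$, the result follows from Lemmas~\ref{lemm:small} and~\ref{lemm:large} and from \eqref{eq:MG}, since $\pi(r)$ is arbitrarily small.

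Suppose $\nu>1$. Define, in terms of $x$ only,
\[b_k:=r_k^{-\mu}m_k(x)\;,\qquad z_k:=1+G_r(x)+\sum_{l=0}^kb_l\;.\]
Exchanging the sums over $l$ and over the particles,
\[\sum_{l=0}^kb_l\leq C\sum_ix_i^{1+\mu}(x_i\vee r_k)^{-\mu}+\sum_{l\geq0}r_l^{1/2}\leq CG_{r_k}(x)+C\;.\]
As $G_{r_k}(x)\geq G_r(x)>0$, the ratio $z_k/G_{r_k}(x)$ is bounded in $k$. Since $g_y$ is nondecreasing, any $y\in\calX$ satisfies
\begin{equation}\label{eq:series}
J(y)=\infty\iff\sum_kr_k^{-\mu}G_{r_k}(y)^{-\nu}=\infty\;.
\end{equation}
We deduce that
\begin{equation}\label{eq:diverge}
\sum_kr_k^{-\mu}z_k^{-\nu}=\infty\;.
\end{equation}

Write $X=X^{x^{(n)}}$. Particles larger than $r_k$ contribute equally to $G_{r_k}$ and $G_{r_{k+1}}$. Hence, for $t<\tau_r$,
\begin{equation}\label{eq:switch}
G_{r_{k+1}}(X(t))-G_{r_k}(X(t))\leq r_{k+1}^{-\mu}M_{r_k}(X(t))\leq2^{\mu+1}b_k\;.
\end{equation}
Let $D:=2+2^{\mu+1}$, and let $\kappa>0$ be a small constant. Set $t_0=0$ and $t_{k+1}=t_k+\kappa r_k^{-\mu}z_k^{-\nu}$. By \eqref{eq:diverge}, $t_k\to\infty$. Let $k(t)$ be the index such that $t\in[t_k,t_{k+1})$, and let
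\[H(t):=G_{r_{k(t)}}(X(t))\;,\qquad\sigma:=\inf\{t:\ H(t)>Dz_{k(t)}\}\;.\]
Let $V$ be the sum of the jumps of $H$ caused by mergers, stopped at $\sigma\wedge\tau_r$. By Lemma~\ref{lemm:generator}, these jumps are at most $Cr$, and over $[t_k,t_{k+1})$ the compensator of $V$ increases by at most
\[Cm_k(x)(Dz_k)^\nu(t_{k+1}-t_k)=C\kappa D^\nu b_k\;.\]
Choose $\kappa$ so that this is at most $b_k$. By Lemmas~\ref{lemm:exp} and~\ref{lemm:small}, with probability at least $1-\pi(r)-e^{-c/r}$ we have $\tau_r>T$ and $V_t\leq1+2\sum_{l\leq k(t)}b_l$ for all $t$. On this event, \eqref{eq:switch} gives for $t\leq\sigma\wedge T$
\[H(t)\leq G_r(x)+V_t+2^{\mu+1}\sum_{l<k(t)}b_l\leq Dz_{k(t)}\;.\]
Since $H$ and $k$ are right-continuous step functions, this forces $\sigma>T$. Thus $G_{r_{k(T)}}(X(T))\leq Dz_{k(T)}$, where $k(T)$ and $z_{k(T)}$ are deterministic and do not depend on $n$. We conclude with \eqref{eq:MG}, as $r$ is arbitrarily small.
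\end{proof}

\subsection{Proof of Theorem~\ref{theo:Feller}}

Let $x\in\calS$ and $T>0$. Let $y^n$ be \emph{finite} configurations converging to $x$ in $\calX$, and write $X^n:=X^{x^{(n)}}$, $Y^n:=X^{y^n}$. We first show that
\begin{equation}\label{eq:close}
\sup_{t\leq T}\|X^n(t)-Y^n(t)\|\longrightarrow0\quad\text{in probability.}
\end{equation}
By \eqref{eq:delta}, $\delta(x^{(n)},y^n)\to0$. Fix $\eta\in(0,1)$.

Suppose $\nu\geq1$. The norm $M^{1/\lambda}$ is nondecreasing in time. By Proposition~\ref{prop:tight}, there is $A$ such that $\PP(\sup_{t\leq T}\|X^n(t)\|>A)\leq\eta$ for all $n$. Let $\sigma$ be the first time that $\|X^n\|>A$ or $\delta(X^n,Y^n)\geq\eta$. Before $\sigma$ we have $\|Y^n\|\leq A+1$, by \eqref{eq:delta}. Lemma~\ref{lemm:coupling} gives
\[\limsup_n\PP\Big(\sup_{t\leq T}\delta(X^n(t),Y^n(t))\geq\eta\Big)\leq\eta\;,\]
and \eqref{eq:close} follows.

Suppose $\nu<1$. All the $x^{(n)}$ and $y^n$ lie in one compact subset of $\calX$. Choose $r$ such that $\pi(r)\leq\eta$ and $a_r+\sqrt r\leq\eta\wedge(c_0/T)$ on this set. By Lemmas~\ref{lemm:small} and~\ref{lemm:large} and by \eqref{eq:MG}, there is $A$ such that for every $n$, with probability at least $1-4\eta$, both processes satisfy $a_r\leq C\eta$ and $M\leq A$ throughout $[0,T]$. Let $I:=2r^{-\lambda}A$. By Lemma~\ref{lemm:tails}(iii), as long as these bounds hold,
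\[\|X^n\|^\gamma\vee\|Y^n\|^\gamma\leq IA^{\gamma/\lambda}+C\eta\;,\qquad\|X^n-Y^n\|\leq I^{1/\gamma}\delta(X^n,Y^n)^{1/\lambda}+C\eta^{1/\gamma}\;.\]
The first inequality allows us to apply Lemma~\ref{lemm:coupling}, with $\sigma$ the first time that one of the bounds fails. The second one then gives
\[\limsup_n\PP\Big(\sup_{t\leq T}\|X^n(t)-Y^n(t)\|>C\eta^{1/\gamma}\Big)\leq4\eta\;,\]
which proves \eqref{eq:close}.

\medskip
\noindent{\it Construction.} Apply \eqref{eq:close} to $y^n=x^{(j_n)}$, for an arbitrary sequence $j_n\geq n$. This shows that $(X^n)$ is Cauchy for uniform convergence in probability on compact time intervals. As $\calX$ is complete, it has a limit $X^x$, which is adapted and c\`adl\`ag in $\calX$. The functions $x_1$, $M$ and $G_r$ are continuous, so they are nondecreasing along $X^x$.

\medskip
\noindent{\it The paths stay in $\calS$.} Only the case $\nu>1$, $x\neq0$ requires an argument. We use the notation of the proof of Proposition~\ref{prop:tight}. By \eqref{eq:switch}, with probability at least $1-\pi(r)$, $X^n(T)$ belongs to the closed set
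\[\big\{y\in\calX:\ G_{r_k}(y)\leq G_r(y)+2^{\mu+1}z_k\ \text{ for all }k\big\}\;.\]
The same is then true of $X^x(T)$. On this event, $G_{r_k}(X^x(t))/z_k$ is bounded over $k\geq0$ and $t\leq T$. By \eqref{eq:series} and \eqref{eq:diverge}, $X^x(t)\in\calS$ for all $t\leq T$. Now let $r\to0$.

\medskip
\noindent{\it Continuity.} Let $y^n\to x$ in $\calS$. By the construction of $X^{y^n}$, there is a truncation $\hat y^n$ of $y^n$ such that $\|\hat y^n-y^n\|\leq1/n$ and $\PP(\sup_{t\leq T}\|X^{\hat y^n}(t)-X^{y^n}(t)\|>1/n)\leq1/n$. Applying \eqref{eq:close} to $\hat y^n$ proves (ii).

\medskip
\noindent{\it Strong Markov property.} Let $F$ be bounded and continuous on $\calS$. By (ii), so is $P_tF(y):=\EE F(X^y(t))$. For a finite stopping time $\sigma$ and $E\in\calF_\sigma$, the finite chains satisfy
\[\EE\big[F(X^n(\sigma+t))\II_E\big]=\EE\big[P_tF(X^n(\sigma))\II_E\big]\;.\]
Since $X^n\to X^x$ locally uniformly in probability and $X^x$ stays in $\calS$, this identity passes to the limit. This completes the proof of (i).\qed

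\section{Proofs of the results on explosion}
\label{sec:explosion}

\subsection{The case $\nu<1$}
\label{subsec:cascade}

Fix $\Lambda\geq2$ such that $\Lambda^{\gamma-1}\geq4$.

\begin{lemm}\label{lemm:cascade}
Let $y$ be finite, with $B_r(y)\geq b\geq4\Lambda r$. With probability at least $1-r/b$, $B_{\Lambda r}(X^y)$ reaches $b/2$ by time $C/(br^{\gamma-1})$.
\end{lemm}

\begin{proof}
Mark the largest particles of $y$, one at a time, until their total mass is at least $b$. Each has mass at least $r$, so there are at most $N:=\lceil b/r\rceil$ of them. The result of a merger is marked if one of the two merging particles is. The marked particles thus keep a total mass at least $b$, and their number does not increase.

As long as $B_{\Lambda r}<b/2$, at least $b/(2\Lambda r)\geq2$ marked particles have their mass in $[r,\Lambda r)$. Since $f$ is positive and continuous, any two of them merge at rate at least $cr^\gamma$. So the number of marked particles decreases at rate at least $\omega:=cr^\gamma(b/r)^2$. The time needed to reach $B_{\Lambda r}\geq b/2$ is therefore stochastically dominated by a sum of $N$ independent exponential variables of rate $\omega$. By Chebyshev's inequality, this sum exceeds $2N/\omega\leq C/(br^{\gamma-1})$ with probability at most $1/N$.
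\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:explosion}(i)]
Fix $0<\alpha<\ell$ and $z>0$. There are arbitrarily small $r$ for which some $i$ satisfies $x_i>r$ and $ir^\gamma\geq\alpha$. For such an $r$ and all large $n$, $B_r(y^n)\geq b:=\alpha r^{1-\gamma}$. Let $\rho_k:=\Lambda^kr$ and $\beta_k:=2^{-k}b$, so that $\beta_k\rho_k^{\gamma-1}\geq2^k\alpha$. By dominated convergence,
\[\sum_{k:\,\rho_k<z}\frac{\rho_k}{\beta_k}\leq\frac1\alpha\sum_{k\geq0}2^{-k}(z\wedge\Lambda^kr)^\gamma\xrightarrow[r\to0]{}0\;.\]
In particular, for small $r$, Lemma~\ref{lemm:cascade} applies successively to all the pairs $(\rho_k,\beta_k)$ with $\rho_k<z$. The sum above bounds the probability that one of these steps fails. If none fails, a particle of mass at least $z$ is present at time $\sum_kC/(2^k\alpha)=2C/\alpha$. Hence $\PP(X_1^{y^n}(2C/\alpha)\geq z)\to1$, which proves the first claim.

If $\ell<\infty$, Lemma~\ref{lemm:tails}(i) gives $\limsup_{r\to0}a_r(x)\leq C\ell$. Moreover $x\in\ell^\lambda$, so $G_r(x)<\infty$. For $t<c/\ell$ we thus have $(a_r(x)+\sqrt r)t\leq c_0$ for all small $r$. The second claim follows from Lemmas~\ref{lemm:small} and~\ref{lemm:large} and from \eqref{eq:MG}.
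\end{proof}

\subsection{The case $\nu\geq1$}

\begin{proof}[Proof of Theorem~\ref{theo:explosion}(ii)]
Write $X=X^{y^n}$. Let $w>0$, and let $u>0$ be such that $g_x(u)\geq4w$. By Fatou's lemma, $g_{y^n}(u)\geq3w$ for large $n$, and then $g_{X(t)}(u)\geq3w$ for all $t$. While $X_1\in[w,2w)$,
\[\sum_{j\geq2}X_j^{1+\mu}\geq\frac{g_X(u)-X_1}{u}\geq\frac wu\;.\]
By the lower bound on $K$, the drift of $X_1$ is then at least $cw^{1+\nu}/u$. A merger at most doubles $X_1$, so $X_1<4w$ when it leaves $[w,2w)$. By optional stopping, the expected time spent by $X_1$ in $[w,2w)$ is at most $Cuw^{-\nu}$.

Let $w_k:=2^{k-1}x_1$ and $u_k:=\inf\{u>0:\ g_x(u)\geq4w_k\}$. This infimum is finite, since $J(x)<\infty$ forces $g_x$ to be unbounded. For large $n$, $y_1^n\geq w_0$. Let $T_z^n$ be the first time that $X_1\geq z$. Only finitely many intervals $[w_k,w_{k+1})$ meet $[w_0,z)$, so
\[\limsup_n\EE\,T_z^n\leq C\sum_{k\geq0}u_kw_k^{-\nu}=C\int_0^\infty\sum_{k\geq0}w_k^{-\nu}\II_{g_x(u)<4w_k}\,du\leq CJ(x)\;.\]
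Markov's inequality ends the proof.
\end{proof}

\section{Runaway of the largest particle and eternal versions}
\label{sec:eternal}

In this section $\nu>1$, so that $\lambda=1+\mu$ and $\gamma=\lambda+\nu-1$. Along with $R(x)=M(x)-x_1^\lambda$, we use $W(x):=\sum_{j\geq2}x_j^\gamma$. It satisfies
\begin{equation}\label{eq:W}
x_2^\gamma\leq W\leq x_2^{\nu-1}R\leq R^{\gamma/\lambda}\;.
\end{equation}
Mergers involving the particle of rank $1$ decrease $R$ and $W$. A merger of ranks $2\leq i<j$ increases $R$ by at most $h(x_i,x_j)$ and $W$ by at most $Cx_i^{\gamma-1}x_j$, also when it creates a new largest particle. Thus, for finite configurations,
\begin{equation}\label{eq:LRW}
LM\leq CR\sum_ix_i^\gamma\;,\qquad L^+R\leq CWR\;,\qquad L^+W\leq Cx_2^{\nu-1}WR\;.
\end{equation}
Moreover, a merger multiplies $M$ and $R$ by at most $2^\lambda$.

The largest particle absorbs the $j$-th one at rate at least $cx_1^\nu x_j^\mu$, and this decreases $x_1^{1-\nu}$ by at least $cx_1^{-\nu}x_j$. Hence $L(x_1^{1-\nu})\leq-cR$, and
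\begin{equation}\label{eq:occupation}
\EE\int_0^\infty R(X^x(t))\,dt\leq Cx_1^{1-\nu}\;.
\end{equation}
By Fatou's lemma, \eqref{eq:occupation} extends to every nonzero $x\in\calS$.

\subsection{A large particle appears before the others have grown}

\begin{lemm}\label{lemm:leader}
There is a constant $\eps\in(0,1/2]$ such that for every finite $x$ with $R(x)=1$ and $x_1<\eps$, with probability at least $1/2$, $X_1$ reaches $\eps$ at a time when $M<3$.
\end{lemm}

\begin{proof}
Let $y_k:=2^{-k}$ and $\eps:=y_{k_0}$, where $k_0$ will be large. The constants below do not depend on $k_0$. Let $\tau$ be the first time that $X_1\geq\eps$ or $M\geq3$. We have $1\leq M(x)\leq3/2$ and $M(X(\tau))\leq3\cdot2^\lambda$, and $1/2\leq R\leq3$ before $\tau$. By \eqref{eq:occupation}, for any stopping time $\sigma$,
\begin{equation}\label{eq:remaining}
\EE[\tau-\sigma\mid\calF_\sigma]\leq CX_1(\sigma)^{1-\nu}\qquad\text{on }\{\sigma<\tau\}\;.
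\end{equation}
By Markov's inequality, it is enough to show that $\Delta:=\EE M(X(\tau))-M(x)$ is at most $1/2$ when $k_0$ is large.

\medskip
\noindent{\it Decomposition over scales.} Write $B^k(t):=B_{y_k}(X(t))$, a nondecreasing process. By \eqref{eq:LRW},
\[\Delta\leq C\sum_{k>k_0}y_k^{\gamma-1}\,\EE\int_0^\tau B^k(t)\,dt\;.\]
Let $\beta_k:=k^{-2}y_k^{-\mu}$. Let $\rho_k$ be the first time that $B^k>0$, and $\sigma_k$ the first time that $B^k\geq\beta_k$. Then
\[\int_0^\tau B^k(t)\,dt\leq\beta_k(\tau-\rho_k)_++B^k(\tau)(\tau-\sigma_k)_+\;.\]
By \eqref{eq:remaining}, $\EE(\tau-\rho_k)_+\leq Cy_k^{1-\nu}$. Also $\sum_ky_k^\mu B^k(\tau)\leq CM(X(\tau))\leq C$. Therefore
\begin{equation}\label{eq:Delta}
\Delta\leq C\sum_{k>k_0}k^{-2}+C\,\EE\sup_{k>k_0}D_k\;,\qquad\text{where }D_k:=y_k^{\nu-1}(\tau-\sigma_k)_+\;.
\end{equation}

\medskip
\noindent{\it Creating a particle which is ahead.} Let $\theta:=(\nu-1)/2$. For large $k$, write $y=y_k$, $q:=\lceil\sqrt k\rceil$ and $s:=k^{-\theta}y^{1-\nu}$. We claim that from any finite configuration with $B_y\geq\beta_k$,
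\begin{equation}\label{eq:ahead}
\PP(X_1(s)\geq qy)\geq3/4\;.
\end{equation}
We may suppose that all the initial masses are less than $qy$. With $N:=\lfloor\beta_k/(2qy)\rfloor$, we can then mark $2N$ initial particles of mass at least $y$, and split them into two groups of size $N$.

As long as $X_1<qy$, each particle contains fewer than $q$ marks, and two particles containing marks merge at rate at least $cy^\gamma$. Up to that time, we may therefore realize the chain as follows. Each pair of marks carries an independent Poisson clock of rate $cy^\gamma/q^2$. When it rings, the particles containing the two marks merge, if they are distinct. Additional clocks supply the rest of the rates. If by time $s$ some mark has rung with $q$ different marks, then $X_1(s)\geq qy$.

For each mark of the first group, count the marks of the second group with which it has rung by time $s$. These $N$ numbers are independent and binomial, with parameters $N$ and $p:=1-\exp(-cy^\lambda k^{-\theta}q^{-2})$. Here $Np$ is of order $k^{-\theta-7/2}$. For large $k$, each number is thus at least $q$ with probability at least
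\[\binom Nqp^q(1-p)^N\geq\frac12\Big(\frac{Np}{q}\Big)^q\geq\exp(-C\sqrt k\log k)\;.\]
Since $\lambda>1$, we have $N\geq2^k$ for large $k$, and \eqref{eq:ahead} follows.

\medskip
\noindent{\it Conclusion.} Combine \eqref{eq:ahead} with \eqref{eq:remaining}, noting that $(qy)^{1-\nu}\leq s$. From any state visited during $[\sigma_k,\tau)$, the time $\tau$ occurs within a delay $Cs$ with probability at least $1/2$. The Markov property gives $\PP(D_k>Cjk^{-\theta})\leq2^{-j}$ for all integers $j\geq1$. Taking $m:=1\vee(2/\theta)$, we obtain
\[\EE\sup_{k>k_0}D_k\leq\Big(\sum_{k>k_0}\EE D_k^m\Big)^{1/m}\leq C\Big(\sum_{k>k_0}k^{-2}\Big)^{1/m}\;.\]
By \eqref{eq:Delta}, $\Delta\leq1/2$ if $k_0$ is large enough.
\end{proof}

\subsection{A large particle may freeze the others}

\begin{lemm}\label{lemm:freeze}
Let $\eps$ be given by Lemma~\ref{lemm:leader}. For every finite $x$ with $x_1\geq\eps$ and $R(x)\leq3$,
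\[\PP\big(\sup_{t\geq0}R(X(t))\leq5\big)\geq c\;.\]
\end{lemm}

\begin{proof}
Let $w>0$ be a small constant. Consider first an initial state with $x_1\geq\eps$, $R\leq4$ and $W\leq w/4$, and let $\sigma$ be the first time that $W>w$. By \eqref{eq:W}, \eqref{eq:LRW} and \eqref{eq:occupation}, the expected sums of the positive jumps of $W$ and of $R$ up to time $\sigma$ are at most
\[Cw^{1+(\nu-1)/\gamma}\eps^{1-\nu}\qquad\text{and}\qquad Cw\eps^{1-\nu}\;,\]
respectively. Fix $w$ so that these are at most $w/8$ and $1/4$. By Markov's inequality, with probability at least $1/2$ we have $\sigma=\infty$ and $R\leq5$ at all times.

It remains to show that from $x$, with probability at least $c$, the chain reaches $\{W\leq w/4\}$ while $R$ stays at most $4$. Let $\sigma'$ be the first time that the sum of all positive jumps of $R$ and $W$ exceeds $1$. Before $\sigma'$ we have $R\leq4$, so $L^+R+L^+W\leq C$. These positive jumps are driven by the processes $\Pi_{ij}$ with $i\geq2$, which are independent of $\Pi_{12}$. Their compensator is therefore unchanged if $\Pi_{12}$ is revealed at time $0$. Hence there is a constant $s_0>0$ such that
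\[\PP(\sigma'\leq s_0\mid\Pi_{12})\leq Cs_0\leq1/2\;.\]

If $R\leq4$ and $W>w/4$, then $X_2\geq d:=(w/16)^{1/(\nu-1)}$ by \eqref{eq:W}. In that case $K(X_1,X_2)\geq\omega:=c\eps^\nu d^\mu$, and the merger of ranks $1$ and $2$ decreases $W$ by at least $d^\gamma$. Fix an integer $N>(3^{\gamma/\lambda}+1)/d^\gamma$. With probability bounded below, $\Pi_{12}$ has at least $N$ atoms in $[0,s_0]\times[0,\omega)$ and $\sigma'>s_0$. On this event $W$ cannot stay above $w/4$ throughout $[0,s_0]$. Otherwise it would start from at most $3^{\gamma/\lambda}$, gain at most $1$ and lose at least $Nd^\gamma$. We conclude with the strong Markov property at the first time that $W\leq w/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:eternal}}

By Lemmas~\ref{lemm:leader} and~\ref{lemm:freeze} and by scaling, every finite $x$ satisfies
\[\PP\big(\sup_{t\geq0}R(X^x(t))\leq5R(x)\big)\geq c\;,\]
the case $R(x)=0$ being trivial. When $R$ first exceeds $5R(x)$, it is at most $5\cdot2^\lambda R(x)$. Iterating with the strong Markov property,
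\[\PP\big(\sup_{t\geq0}R(X^x(t))>(5\cdot2^\lambda)^kR(x)\big)\leq(1-c)^k\;.\]
This proves (i) for finite $x$. The general case follows from Theorem~\ref{theo:Feller}, since $R$ is continuous and $R(x^{(n)})\leq R(x)$.

Now let $X$ be an eternal coalescent. By monotonicity, $X_1(s)$ and $M(X(s))$ have limits $Z$ and $M_-$ as $s\to-\infty$. Hence $R(X(s))$ has a limit $R_-\leq M_-$. We claim that $R_-=0$ almost surely.

For $z>0$ and $s<0$, the event $\{Z\geq z\}$ is contained in $\{X_1(s)\geq z\}$. By \eqref{eq:occupation},
\[\EE\Big[\II_{Z\geq z}\int_s^0R(X(t))\,dt\Big]\leq Cz^{1-\nu}\;.\]
Letting $s\to-\infty$ shows that $R_-=0$ on $\{Z>0\}$. On $\{Z=0\}$, fix $u>0$. For $s$ negative enough we have $uX_1(s)^\mu\leq1$, and then
\[uM_-\leq uM(X(s))=g_{X(s)}(u)\leq g_{X(0)}(u)\;.\]
Since $X(0)\in\ell^{1+\mu}$, dominated convergence gives $g_{X(0)}(u)/u\to0$ as $u\to\infty$. Thus $M_-=0$, and the claim is proved.

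Finally, let $t\in\RR$ and $0<\eta<b$. By (i), for $s<t$,
\[\PP\big(R(X(t))>b\big)\leq\PP\big(R(X(s))>\eta\big)+C(\eta/b)^c\;.\]
Let $s\to-\infty$ and then $\eta\to0$. We obtain that $X(t)$ has at most one particle, almost surely. Such states are absorbing and $t$ is arbitrary, so (ii) follows.\qed

\section{Perspectives}
\label{sec:perspectives}

For $\nu\leq1$, we have not addressed the existence of nontrivial eternal coalescents, nor the critical window of the Marcus--Lushnikov process. Theorem~\ref{theo:Feller} reduces the second problem to a statement at a single time: if the rescaled configuration at some stopping time converges in distribution in $\calS$, then so does the whole rescaled evolution after that time. Proving such a convergence requires knowledge of the blow-up of Smoluchowski's equation, which our estimates do not provide.

For $\nu<1$ and $0<\ell<\infty$, Theorem~\ref{theo:explosion} locates the explosion only up to a constant factor. It is caused by arbitrarily small scales, at which the number of particles is large. We therefore expect it to occur at a deterministic time, but we have not proved this.

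\end{document}
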